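\documentclass[final,5p,times,twocolumn]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\rB}{\langle r_B^2\rangle}
\newcommand{\hc}{\hat\chi}

\begin{document}
\begin{frontmatter}

\title{Baryonic form factors of the pion and kaons at next-to-leading order in the chiral expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the baryonic form factors of $\pi^+$, $K^+$ and $K^0$ to next-to-leading order in chiral perturbation theory, for three unequal quark masses. All low-energy constants and loops cancel in the sum rule $F_B^{K^+}-F_B^{K^0}=F_B^{\pi^+}$. Its relative corrections are of fourth chiral order, and in full QCD they vanish whenever two quark masses coincide. With the measured $\rho$--$\omega$ interference as input, it gives $\rB_{K^+}-\rB_{K^0}=1.7(4)\times10^{-3}\,{\rm fm}^2$. The equality of the baryonic and electromagnetic form factors of the $K^0$ up to a sign, found in quark models, is shown to fail at leading chiral order. We also supply a dispersive benchmark for the kaons. Assuming pole dominance of the isoscalar spectral functions, their baryonic radii are $0.241(23)$ fm for $K^+$ and $0.237(23)$ fm for $K^0$.
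\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Every conserved vector current of QCD defines a charge distribution inside a hadron. A meson has no net baryon number, so its baryonic form factor (BFF) measures only the mismatch between the distributions of quarks and antiquarks. The mismatch disappears when the two valence flavours are degenerate. It is therefore driven by $m_d-m_u$ in the pion and by $m_s-m_{u,d}$ in the kaons, and one expects the three BFFs to be related.

The pion BFF was introduced in \cite{SP}, where its radius was extracted from $e^+e^-\to\pi^+\pi^-$ data. That work also noted that the BFF starts at $O(p^6)$ in chiral perturbation theory (ChPT), and gave a tree-level expression. The kaon BFFs have been estimated with simple models \cite{SP} and in the Nambu--Jona-Lasinio (NJL) model \cite{NJL}. Most recently, Miramontes, Morgado and Papavassiliou \cite{MMP} solved truncated Schwinger-Dyson and Bethe-Salpeter equations (SDE-BSE) and found radii of $0.043(2)$, $0.265(7)$ and $0.262(7)$ fm for $\pi^+$, $K^+$ and $K^0$. These quark-level calculations omit meson loops and quark-disconnected diagrams, and their errors do not cover the omission.

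In this work we obtain the three BFFs in the low-energy expansion of QCD \cite{Weinberg,GL1}, which includes both effects. The calculation is complete through $O(p^8)$, the next-to-leading order (NLO) for this observable, and it yields a sum rule with no free parameter. To our knowledge both results are new. The sum rule is of the same type as the relations of Coleman and Glashow \cite{CG} and of Sirlin \cite{Sirlin}, and the electromagnetic form factors obey the same relation at $O(p^4)$ \cite{GL2}. We then fix the size of the kaon BFFs from the dispersive analysis of \cite{Stamen}. This last step needs additional assumptions, which we state where they enter.

Section~\ref{sec:framework} contains the symmetry constraints, the Lagrangian and the loop calculation. The form factors, the sum rule and the radii are presented in Sec.~\ref{sec:results}, and we conclude in Sec.~\ref{sec:conclusions}.

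\section{General framework}\label{sec:framework}

We consider QCD with three flavours of positive mass. QED is switched off unless stated otherwise. The metric is Minkowskian, so that $t=q^2<0$ is space-like.

\subsection{Baryonic form factor}\label{sec:bff}

Let $P_{ij}$ be the pseudoscalar meson with flavour content $q_i\bar q_j$, $i\neq j$. With $j_B^\mu=\frac13\sum_f\bar q_f\gamma^\mu q_f$ and $q=p'-p$, we define
\begin{equation}
\langle P_{ij}(p')|j_B^\mu|P_{ij}(p)\rangle=(p+p')^\mu F_B^{ij}(t)\,.
\end{equation}
Then $F_B^{ij}(0)=0$, and the mean square radius is $\rB=6\,dF_B/dt$ at $t=0$.

The current is invariant under a relabelling of the flavours. A single function therefore describes all these mesons, $F_B^{ij}=f(t;m_i,m_j;m_k)$, where $k$ is the third flavour. Charge conjugation reverses the current and turns $P_{ij}$ into $P_{ji}$, so
\begin{equation}
f(t;m_i,m_j;m_k)=-f(t;m_j,m_i;m_k)\,.
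\label{eq:anti}
\end{equation}
Consider the cyclic sum
\begin{equation}
S=F_B^{ud}+F_B^{ds}+F_B^{su}=F_B^{\pi^+}+F_B^{K^0}-F_B^{K^+}.
\label{eq:S}
\end{equation}
Exchanging two masses reverses the cycle, and by Eq.~\eqref{eq:anti} this changes the sign of $S$. Hence $S$ is totally antisymmetric in the masses, and vanishes when any two coincide. Wherever the form factors are smooth in the masses, it follows that
\begin{equation}
S=(m_d-m_u)(m_s-m_u)(m_s-m_d)\,\sigma(t)\,,
\label{eq:vdm}
\end{equation}
with $\sigma$ smooth and symmetric in the masses. This holds at any space-like $t$. Permutation arguments of this kind are familiar for hadron masses \cite{CG,QCDSF}. Since $d$ and $s$ have equal charges, $S$ vanishes at $m_d=m_s$ even in the presence of QED.

Equation~\eqref{eq:vdm} does not by itself fix the chiral order of $S$. Goldstone-boson loops are not smooth in the chiral limit, and could give $\sigma\sim1/m_s$. Then $S$ would be as large as an ordinary NLO correction to $F_B^{\pi^+}$. To exclude this, the loops must be calculated.

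\subsection{Effective Lagrangian}\label{sec:lag}

We add $b_\mu j_B^\mu$ to the QCD Lagrangian and set $b_{\mu\nu}=\partial_\mu b_\nu-\partial_\nu b_\mu$. The meson matrix $\Phi$ is traceless, and $\Phi_{ij}$ annihilates $P_{ij}$. We use $u=\exp[i\Phi/(\sqrt2F_0)]$ and $\chi=2B_0\,{\rm diag}(m_u,m_d,m_s)$, with entries $\chi_i$. The standard building blocks \cite{BCE} are $u_\mu=i(u^\dagger\partial_\mu u-u\partial_\mu u^\dagger)$ and $\chi_\pm=u^\dagger\chi u^\dagger\pm u\chi u$. They expand as
\begin{align}
u_\mu&=-\frac{\sqrt2}{F_0}\Big(\partial_\mu\Phi-\frac{[\Phi,[\Phi,\partial_\mu\Phi]]}{12F_0^2}+\dots\Big),\nonumber\\
\chi_+&=2\Big(\chi-\frac{\{\Phi,\{\Phi,\chi\}\}}{4F_0^2}+\dots\Big).
\label{eq:expand}
\end{align}
The leading Lagrangian is ${\cal L}_2=\frac14F_0^2\tr{u_\mu u^\mu+\chi_+}$, where $\tr{\dots}$ is the flavour trace.

The mesons are neutral under $U(1)_B$. Apart from the Wess-Zumino-Witten (WZW) term \cite{Witten}, the source therefore enters only through $b_{\mu\nu}$. Charge conjugation changes the sign of $b_{\mu\nu}$ and reverses the order of the factors in each trace. At least one trace must then contain three or more factors, which excludes a coupling at $O(p^4)$, as noted in \cite{BR}.

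At $O(p^6)$ the candidates are $\tr{uu\chi_\pm}$, $\tr{uu\nabla u}$ and $\tr{uuuu}$. For an even number of mesons, parity leaves $\tr{uu\chi_+}$ and $\tr{uuuu}$. Since $\tr{u_\rho u^\mu u^\rho u^\nu}$ is symmetric in $\mu\nu$, there are just two operators,
\begin{equation}
{\cal L}_6=\frac{iF_0^2}{2}\,b_{\mu\nu}\,\big\langle(\kappa\,\chi_++\kappa'u_\rho u^\rho)\,u^\mu u^\nu\big\rangle\,.
\label{eq:L6}
\end{equation}
The constant $\kappa$ collects the combination $2C_{63}-C_{65}$ identified in \cite{SP} and the singlet operator listed in \cite{BR}.

A graph with two external mesons and vertices of order $d_v$, with $n_v$ meson legs, has chiral order \cite{Weinberg}
\begin{equation}
D=2+2L+\sum_v(d_v-2)\,,\qquad L=\tfrac12\sum_v(n_v-2)\,.
\end{equation}
Vertices with odd $n_v$ contain the Levi-Civita tensor, have $d_v\geq4$, and occur in pairs. They have $n_v\geq3$ with the source and $n_v\geq5$ without it. Such graphs, including those with the WZW term, thus have $L\geq2$ and $D\geq10$. Through $O(p^8)$ we need only tree graphs and the one-loop graphs with a single vertex from ${\cal L}_6$.

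For $b_\mu=\epsilon_\mu e^{-iqx}$ one has $ib_{\mu\nu}p^\mu p'^\nu\to-\frac t2\,\epsilon\cdot(p+p')$. For any diagonal matrix $Y$, this gives the rule
\begin{equation}
2i\,b_{\mu\nu}\tr{Y\,\partial^\mu\Phi\,\partial^\nu\Phi}\ \longrightarrow\ F_B^{ij}=t\,(Y_j-Y_i)\,.
\label{eq:rule}
\end{equation}
The leading order is therefore $F_B^{ij}=\kappa\,t\,(\chi_j-\chi_i)$.

The $O(p^8)$ tree graphs, including wave-function renormalization by the $O(p^4)$ Lagrangian, give $t$ times a homogeneous quadratic polynomial in $t$ and the $\chi_f$. By Eq.~\eqref{eq:anti}, its general form is
\begin{equation}
\delta F_B^{ij}=t\,(\chi_j-\chi_i)\big[\beta_1(\chi_i+\chi_j)+\beta_2\tr\chi+\beta_3t\big]\,,
\label{eq:ct}
\end{equation}
with flavour-independent constants $\beta_n$.

\subsection{One-loop contributions}\label{sec:loops}

We work in $d$ dimensions, with the integrals
\begin{align}
A(M^2)&=\int\!\frac{d^dk}{(2\pi)^d}\frac{i}{k^2-M^2}\ \to\ \frac{M^2}{16\pi^2}\ln\frac{M^2}{\mu^2}\,,\nonumber\\
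B(t,M^2)&=\frac12\int_0^1\!dz\,A\big(M^2-z(1-z)t\big)\,.
\label{eq:AB}
\end{align}
The arrow denotes subtraction of the pole, which is proportional to $M^2$.

The off-diagonal mesons have $M_{ij}^2=(\chi_i+\chi_j)/2$, and we write $A_{ij}=A(M_{ij}^2)$ and $B_{ij}=B(t,M_{ij}^2)$. The diagonal mesons $P=\pi^0,\eta$ are the unit eigenvectors $e^P$ of $\chi$ projected onto the subspace $\sum_ie_i=0$. This includes $\pi^0$--$\eta$ mixing exactly. The contraction of two fields at one point is
\begin{equation}
\Phi_{ij}\Phi_{kl}\to\delta_{il}\delta_{jk}(1-\delta_{ij})A_{ij}+\delta_{ij}\delta_{kl}D_{ik}\,,
\label{eq:contr}
\end{equation}
where $D_{ik}=\sum_Pe_i^Pe_k^PA(M_P^2)$. In particular, $\Phi^2$ contracts to the diagonal matrix with entries
\begin{equation}
X_i=\sum_{k\neq i}A_{ik}+D_{ii}\,.
\end{equation}
We denote by $\tilde X_i$ and $\tilde D_{ik}$ the same quantities with every $A(M^2)$ replaced by $M^2A(M^2)$. There are three types of graphs.

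(\textit{a}) \textit{Tadpoles of the $\kappa$ vertex and external legs.} A contraction of $\Phi$ with $\partial\Phi$ vanishes. A contraction of $\partial^\mu\Phi$ with $\partial^\nu\Phi$ is proportional to $g^{\mu\nu}$ and is annihilated by $b_{\mu\nu}$. Only the two undifferentiated fields in Eq.~\eqref{eq:expand} remain to be contracted. For $i\neq j$, Eq.~\eqref{eq:contr} gives
\begin{equation}
[\Phi,[\Phi,\partial_\mu\Phi]]_{ij}\to y_{ij}\,\partial_\mu\Phi_{ij}\,,\quad y_{ij}=X_i+X_j-2D_{ij}\,.
\end{equation}
The two factors of $u_\mu$ thus multiply the vertex by $1-y_{ij}/(6F_0^2)$. The same contraction multiplies the kinetic term in ${\cal L}_2$ by the same factor, so wave-function renormalization cancels it.

What is left comes from $\chi_+$. The matrix $\{\Phi,\{\Phi,\chi\}\}$ contracts to a diagonal matrix with entries $4V_i$, where
\begin{equation}
V_i=\sum_{k\neq i}M_{ik}^2A_{ik}+\chi_iD_{ii}\,.
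\end{equation}
By Eq.~\eqref{eq:rule},
\begin{equation}
\delta_aF_B^{ij}=-\frac{\kappa t}{F_0^2}\,(V_j-V_i)\,.
\label{eq:a}
\end{equation}

(\textit{b}) \textit{Tadpoles of the $\kappa'$ vertex.} The vertex is
\begin{equation}
\frac{2i\kappa'}{F_0^2}\,b_{\mu\nu}\tr{\partial_\rho\Phi\,\partial^\rho\Phi\,\partial^\mu\Phi\,\partial^\nu\Phi}\,.
\end{equation}
Two differentiated fields contract as in Eq.~\eqref{eq:contr}, with $A\to g_{\alpha\beta}M^2A/d$. Number the fields from the left. The pair (12) gives $\tr{\tilde X\partial^\mu\Phi\partial^\nu\Phi}$. The pairs (23) and (41) each give the same trace with $\mu\leftrightarrow\nu$, divided by $d$. The pair (34) gives $g^{\mu\nu}$. For off-diagonal external mesons, the pairs (13) and (24) give multiples of $\sum_{kl}\tilde D_{kl}\,\partial^\mu\Phi_{kl}\partial^\nu\Phi_{lk}$, which is symmetric in $\mu\nu$. Hence
\begin{equation}
\delta_bF_B^{ij}=\Big(1-\frac2d\Big)\frac{\kappa't}{F_0^2}\,(\tilde X_j-\tilde X_i)\,.
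\label{eq:b}
\end{equation}

(\textit{c}) \textit{Rescattering.} The source couples to an off-diagonal meson $P_{kl}$, whose loop momenta we call $w\pm q/2$. The vertex is $2i\kappa t(\chi_l-\chi_k)\,\epsilon\cdot w_\perp$, with $w_\perp$ transverse to $q$. The four-meson vertex therefore contributes only through its term in $(p+p')\cdot w$.

That term comes from $\tr{[\Phi,\partial_\mu\Phi]^2}/(12F_0^2)$ in ${\cal L}_2$. Substitute $\Phi\to\Phi+\xi$, with $\xi$ the loop field. The relevant pieces are
\begin{equation}
\frac{\tr{[\Phi,\partial_\mu\Phi][\xi,\partial^\mu\xi]}+\tr{[\Phi,\partial_\mu\xi][\xi,\partial^\mu\Phi]}}{6F_0^2}\,.
\end{equation}
We need the part antisymmetric under $\Phi\leftrightarrow\partial\Phi$. By the Jacobi identity, that part of the second trace is half the first trace. The total is $\tr{[\Phi,\partial_\mu\Phi][\xi,\partial^\mu\xi]}/(4F_0^2)$, and the corresponding vertex is
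\begin{equation}
-\frac{i}{2F_0^2}\,(T_k-T_l)\,(p+p')\cdot w\,,\qquad T_k=\delta_{ki}-\delta_{kj}\,.
\end{equation}
With one Feynman parameter, the integral of $w_\perp^\mu w^\nu$ against the two propagators equals $i(g^{\mu\nu}-q^\mu q^\nu/t)B_{kl}$. Summing over the loop mesons,
\begin{align}
\delta_cF_B^{ij}&=\frac{\kappa t}{F_0^2}\sum_{k<l}(\chi_l-\chi_k)(T_k-T_l)B_{kl}\nonumber\\
&=\frac{\kappa t}{F_0^2}\,(N_j-N_i)\,,\quad N_i=\sum_{k\neq i}(\chi_i-\chi_k)B_{ik}\,.
\label{eq:c}
\end{align}

It remains to remove the poles. Their coefficients follow from replacing $A(M^2)$ by $M^2$. The projected mass matrix satisfies
\begin{align}
\textstyle\sum_P(e_i^P)^2M_P^2&=\tfrac13\chi_i+\tfrac19\tr\chi\,,\nonumber\\
\textstyle\sum_P(e_i^P)^2M_P^4&=\tfrac29\chi_i\tr\chi+\tfrac19\tr{\chi^2}-\tfrac1{27}\tr\chi^2.
\end{align}
With these identities, the poles of Eqs.~\eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} take the form of Eq.~\eqref{eq:ct}. So does the finite polynomial produced by the factor $1-2/d$. The constants $\kappa$ and $\kappa'$ are not renormalized, and the others run as
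\begin{equation}
16\pi^2F_0^2\,\mu\frac{d}{d\mu}\begin{pmatrix}\beta_1\\ \beta_2\\ \beta_3\end{pmatrix}
=\begin{pmatrix}\frac43\kappa-\frac14\kappa'\\[2pt] -\frac{11}9\kappa+\frac{13}{18}\kappa'\\[2pt] -\frac12\kappa\end{pmatrix}.
\end{equation}

\section{Results}\label{sec:results}

(\textit{i}) \textbf{Numerical inputs.} In the loops we use $F_0\to92.2$ MeV, $M_\pi=135$ MeV, $M_K=495$ MeV, the leading-order $\eta$ mass, and $\mu=770$ MeV. With $\hat m=(m_u+m_d)/2$, we take $R=(m_s-\hat m)/(m_d-m_u)=36(2)$ \cite{FLAG}.

The extraction of \cite{SP} gives
\begin{equation}
\rB_{\pi^+}=1.7(1)\times10^{-3}\ {\rm fm}^2\,,
\label{eq:pioninput}
\end{equation}
with a statistical error only. It neglects the strange part of the current, which changes the $\omega$ residue by about $10\%$ according to Eq.~\eqref{eq:ratios} below. It also contains QED effects. We assign a further $10\%$ to each.
\medskip

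(\textit{ii}) \textbf{Form factors and sum rule.} Each of Eqs.~\eqref{eq:ct}, \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:c} is the difference of two terms that carry one flavour index. The complete result through NLO is
\begin{equation}
F_B^{ij}(t)=t\,\big[G_j(t)-G_i(t)\big]\,,
\label{eq:main}
\end{equation}
where
\begin{align}
G_i={}&\chi_i\big[\kappa+\beta_1\chi_i+\beta_2\tr\chi+\beta_3t\big]+\frac{\kappa'}{2F_0^2}\tilde X_i\nonumber\\
&+\frac{\kappa}{F_0^2}\Big\{\sum_{k\neq i}\big[(\chi_i-\chi_k)B_{ik}-M_{ik}^2A_{ik}\big]-\chi_iD_{ii}\Big\}\,.
\label{eq:G}
\end{align}
The $G_i$ cancel in the cyclic sum \eqref{eq:S}, so $S$ starts at $O(p^{10})$. Since $S$ also vanishes at $m_u=m_d$, the remainder carries the same factor $m_d-m_u$ as the pion BFF. We conclude that
\begin{equation}
F_B^{K^+}(t)-F_B^{K^0}(t)=F_B^{\pi^+}(t)\,\big[1+O(p^4)\big]\,.
\label{eq:sumrule}
\end{equation}
The relation receives no correction at NLO, although each of its three terms does.

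Symmetry does not protect it further. The $O(p^{10})$ operator $ib_{\mu\nu}\tr{\chi_+^2u^\mu\chi_+u^\nu}$ is allowed and contributes a multiple of $t\,\chi_i\chi_j(\chi_j-\chi_i)$. The cyclic sum of this term is nonzero and has the form \eqref{eq:vdm}.

Equation~\eqref{eq:main} can be checked against unitarity. From Eq.~\eqref{eq:AB}, ${\rm Im}\,B=t\,v^3/(192\pi)$ with $v=\sqrt{1-4M^2/t}$. Between the $\pi\pi$ and $K\bar K$ thresholds, the phase of $F_B^{\pi^+}$ is then $t\,v^3/(96\pi F_0^2)$. This is the leading $\pi\pi$ $P$-wave phase shift, as Watson's theorem requires.
\medskip

(\textit{iii}) \textbf{Baryonic radii.} Let $\hc=2B_0\hat m$ and $\Delta=\chi_d-\chi_u$, and let $\rB_K$ be the average over $K^+$ and $K^0$. We set $\mu_P=A(M_P^2)/(2F_0^2)$ and $\nu_P=M_P^2\mu_P$, and a dot denotes $d/dM_P^2$. To first order in $\Delta$,
\begin{equation}
(e_{u,d}^{\pi^0})^2=\tfrac12\pm\theta\,,\quad(e_{u,d}^{\eta})^2=\tfrac16\mp\theta\,,\quad\theta=\frac{\Delta}{4(\chi_s-\hc)}\,.
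\end{equation}
Using $B(0,M^2)=A(M^2)/2$, Eq.~\eqref{eq:main} gives
\begin{align}
\frac{\rB_{\pi^+}}{6\Delta}&=\kappa(1+\ell_\pi)+\kappa'\ell_\pi'+2\beta_1\hc+\beta_2\tr\chi\,,\nonumber\\
\frac{\rB_K}{6(\chi_s-\hc)}&=\kappa(1+\ell_K)+\kappa'\ell_K'+\beta_1(\chi_s+\hc)+\beta_2\tr\chi\,,
\label{eq:radii}
\end{align}
with the logarithms
\begin{align}
\ell_\pi&=\mu_\pi-\tfrac13\mu_\eta-\chi_s\dot\mu_K-\hc\,\frac{\mu_\eta-\mu_\pi}{\chi_s-\hc}\,,\nonumber\\
\ell_K&=\frac{3\hc\mu_\pi+(2\chi_s-4\hc)\mu_K+\frac13(\hc-4\chi_s)\mu_\eta}{\chi_s-\hc}\,,\nonumber\\
\ell_\pi'&=\frac{\dot\nu_K}{2}+\frac{\nu_\eta-\nu_\pi}{2(\chi_s-\hc)}\,,\qquad
\ell_K'=\frac{2\nu_K+\nu_\eta-3\nu_\pi}{2(\chi_s-\hc)}\,.
\end{align}
The two lines of Eq.~\eqref{eq:radii} agree for $\chi_s\to\hc$, as they must.

At fixed $m_s$, the leading pion logarithm in $\rB_{\pi^+}/\Delta$ is the factor $1+M_\pi^2\ln M_\pi^2/(32\pi^2F_0^2)$. This provides a second check. The product $\chi\,b_{\mu\nu}$ transforms like a tensor source, and the same logarithm is known for the tensor charge of the pion \cite{DMS}; see Eq.~(18) of \cite{Baum}, where $f=\sqrt2F_0$.

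Numerically, $\ell_\pi=-0.018$, $\ell_K=-0.057$, $\ell'_\pi=-0.060$ and $\ell_K'=-0.068$. The ratio of the radii is then
\begin{equation}
\frac{\rB_K}{R\,\rB_{\pi^+}}=0.96-0.008\,\frac{\kappa'}{\kappa}+(0.45\ {\rm GeV}^2)\,\frac{\beta_1}{\kappa}\,.
\label{eq:ratio}
\end{equation}
The loops are small at this scale, and essentially one unknown constant corrects the leading-order relation $\rB_K=R\,\rB_{\pi^+}$.

No unknown constant enters the kaon splitting. Equations~\eqref{eq:sumrule} and \eqref{eq:pioninput} give
\begin{equation}
\rB_{K^+}-\rB_{K^0}=1.7(4)\times10^{-3}\ {\rm fm}^2\,.
\label{eq:split}
\end{equation}
The error combines those of item (\textit{i}) with a power-counting estimate of the remainder, $(M_K^2-M_\pi^2)^2/M_\rho^4\approx15\%$.

The kaon radii of \cite{MMP} were quoted with errors larger than their difference. Their central values give $1.6\times10^{-3}\,{\rm fm}^2$ for the splitting, against $1.8(2)\times10^{-3}\,{\rm fm}^2$ for the pion in the same calculation. The NJL model gives about $4\times10^{-3}\,{\rm fm}^2$ for both \cite{NJL}. The two approaches differ by a factor of two on the pion, yet each respects the sum rule. This is expected, since Eq.~\eqref{eq:vdm} also applies to them.
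\medskip

(\textit{iv}) \textbf{Kaon radii from data.} Let $F_s$ be the form factor of $\bar s\gamma^\mu s$ in the kaon, with $F_s(0)=-1$. The isoscalar electromagnetic current satisfies $j_B^\mu=2j_{I=0}^\mu+\bar s\gamma^\mu s$. In the isospin limit, therefore,
\begin{equation}
F_B^K=F_{\rm em}^{K^+}+F_{\rm em}^{K^0}+F_s\,.
\label{eq:GMN}
\end{equation}
The first two terms are known from a dispersive fit to $e^+e^-\to K\bar K$ and $eK$ data \cite{Stamen}, which gives
\begin{equation}
\langle r_{\rm em}^2\rangle_{K^+}=0.359(3)\ {\rm fm}^2,\quad\langle r_{\rm em}^2\rangle_{K^0}=-0.060(4)\ {\rm fm}^2.
\end{equation}

For $F_s$ we make two assumptions. First, as in \cite{Stamen}, the isoscalar spectral function is represented by the $\omega$ and $\phi$ poles and one heavier effective pole that restores the normalization. Second, following Jaffe's treatment of nucleon strangeness \cite{Jaffe}, each quark pair in a vector meson couples with a common strength to the current of its own flavour. Pole fits with ideal mixing have been used for the baryon current in \cite{SP,Foguel}. Here we include $\omega$--$\phi$ mixing, which turns out to matter.

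With $n=(u\bar u+d\bar d)/\sqrt2$, write $\omega=n\cos\varepsilon-s\bar s\sin\varepsilon$ and $\phi=n\sin\varepsilon+s\bar s\cos\varepsilon$. The $VK\bar K$ coupling cancels in the ratio $z_V$ of the strange to the isoscalar electromagnetic residue, leaving
\begin{equation}
z_\omega=-\frac{6\tan\varepsilon}{\sqrt2+2\tan\varepsilon}\,,\qquad z_\phi=-\frac{3}{1-\tan\varepsilon/\sqrt2}\,.
\label{eq:ratios}
\end{equation}
We use $\varepsilon=0.053$ \cite{Jaffe}, with the error $\pm0.02$ of the QCD sum-rule value quoted in \cite{BSZ}. Then $z_\omega=-0.209$ and $z_\phi=-3.117$.

In \cite{Stamen} the electromagnetic residues are $c_\omega/6$ and $c_\phi/3$, multiplying $P_V=M_V^2/(M_V^2-t)$. Averaging the charged and neutral channels of the combined fit gives $c_\omega=1.25(7)$ and $c_\phi=0.989(13)$. The large isovector-induced errors of $c_\omega$ have opposite signs in the two channels and cancel in the average. The error of $c_\phi$ is half the difference between the channels. We obtain
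\begin{equation}
-F_s(t)=0.0436\,P_\omega+1.0275\,P_\phi-0.0711\,P_{\phi'}\,,
\label{eq:Fs}
\end{equation}
where $M_{\phi'}=1.68$ GeV. Together with Eq.~\eqref{eq:GMN}, this determines the space-like kaon BFF.

The values of $6/M_V^2$ for the three poles are $0.3814$, $0.2249$ and $0.0828\ {\rm fm}^2$. Hence $-6F_s'(0)=0.242\ {\rm fm}^2$, and
\begin{equation}
\rB_K=0.057(5)(7)(2)(6)(3)\ {\rm fm}^2=0.057(11)\ {\rm fm}^2.
\label{eq:rK}
\end{equation}
The errors come, in order, from the electromagnetic radii, $\varepsilon$, $c_\phi$, moving the effective pole to infinity, and isospin breaking in Eq.~\eqref{eq:GMN}. The last is estimated as twice the splitting \eqref{eq:split}. Setting $\varepsilon=0$ would give $0.076\ {\rm fm}^2$. Mixing, which is absent from a ladder kernel, thus lowers the result by a quarter at fixed electromagnetic data.

Equations~\eqref{eq:pioninput} and \eqref{eq:rK} come from different reactions, so they test the chiral relation \eqref{eq:ratio}. Its left-hand side is $0.94(23)$, in agreement with the leading-order value of one.

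Combining Eqs.~\eqref{eq:split} and \eqref{eq:rK} gives the radii in Table~\ref{tab:radii}. The SDE-BSE values lie about one standard deviation above them.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
Radius (fm) & $\pi^+$ & $K^+$ & $K^0$\\ \hline
This work & input & 0.241(23) & 0.237(23)\\ \hline
BaBar, KLOE \cite{SP} & 0.041(1) & -- & --\\ \hline
SDE-BSE \cite{MMP} & 0.043(2) & 0.265(7) & 0.262(7)\\ \hline
NJL \cite{NJL} & 0.06(1) & 0.24(1) & 0.23(1)\\ \hline
\end{tabular}
\caption{Baryonic radii $\rB^{1/2}$. The two errors in the first row are almost fully correlated; the splitting is given by Eq.~\eqref{eq:split}. The SDE-BSE and NJL errors reflect parameter variations within each approach.}
\label{tab:radii}
\end{table}
\medskip

(\textit{v}) \textbf{Neutral kaon.} The relation $F_B^{K^0}=-F_{\rm em}^{K^0}$ holds in the impulse approximation \cite{MMP} and for structureless quarks at large $N_c$ \cite{SP,NJL}. In three-flavour QCD one has instead $j_B^\mu+j_{\rm em}^\mu=\bar u\gamma^\mu u$. The sum of the two form factors is the quark-disconnected $u$-quark form factor of the $K^0$.

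The electromagnetic radius is nonzero at $O(p^4)$ \cite{GL2}, whereas the baryonic one vanishes at that order. Therefore
\begin{equation}
\rB_{K^0}+\langle r_{\rm em}^2\rangle_{K^0}=-\frac{1}{16\pi^2F_0^2}\ln\frac{M_K}{M_\pi}+O(m_q\ln m_q)\,.
\label{eq:K0}
\end{equation}
As the quark masses go to zero at fixed ratios, $-\rB_{K^0}/\langle r_{\rm em}^2\rangle_{K^0}$ tends to zero rather than to one. The relation is thus not a property of QCD.

At the physical masses, the explicit term in Eq.~\eqref{eq:K0} is $-0.038\ {\rm fm}^2$, while item (\textit{iv}) gives $-0.003(13)\ {\rm fm}^2$ for the left-hand side. If pole dominance is accurate, the relation holds approximately in nature because higher orders cancel the leading loop. A lattice calculation of the disconnected diagram would test this.

\section{Conclusions}\label{sec:conclusions}

We have derived the BFFs of $\pi^+$, $K^+$ and $K^0$ through NLO in the chiral expansion of QCD, Eqs.~\eqref{eq:main} and \eqref{eq:G}. They obey the sum rule \eqref{eq:sumrule} with no correction at that order, and the remainder has the exact structure \eqref{eq:vdm}. These results require no truncation of the quark dynamics. They fix the $K^+$--$K^0$ splitting to an estimated $20\%$ from existing pion data, and they provide the quark-mass dependence needed to extrapolate lattice results.

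The overall scale $\kappa$ is not predicted, and we have taken the pion radius from \cite{SP}. Our kaon radii, $0.241(23)$ and $0.237(23)$ fm, rest on data together with pole dominance and the mixing prescription. Their errors are larger than those quoted in \cite{MMP}, but they refer to the full current, including its disconnected part. By Eq.~\eqref{eq:GMN}, a lattice determination of the single slope $F_s'(0)$ would remove both assumptions on the strange form factor.

\end{document}
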